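\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\size}[1]{\left|{#1}\right|}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sub}{\subseteq}
\newenvironment{claimproof}{\par\noindent\ignorespaces}%
  {\hspace*{\fill}$\triangle$\par\medskip}

\title{\textbf{A short proof of the Kaiser--Vr\'{a}na theorem\\
    on 5-connected line graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaiser and Vr\'{a}na proved that 5-connected line graphs of minimum
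  degree at least 6 are hamiltonian, and in fact Hamilton-connected.
  We give a short, self-contained proof of both statements. Their
  Skeletal Lemma and the theory supporting it are replaced by an
  induction which deletes or shrinks one hyperedge of a hypergraph at
  a time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much connectivity does it take to force a Hamilton cycle in a line
graph? Thomassen~\cite{Tho} proposed the following answer:

\begin{conjecture}[Thomassen]\label{conj:thomassen}
  All 4-connected line graphs are hamiltonian.
\end{conjecture}

Matthews and Sumner~\cite{MS} made the same conjecture for the larger
class of \emph{claw-free} graphs (graphs with no induced $K_{1,3}$),
and Ryj\'{a}\v{c}ek~\cite{Ryj} proved the two conjectures equivalent.
To our knowledge, they are still open.

Zhan~\cite{Zha} and, independently, Jackson (unpublished) showed that
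connectivity 7 suffices. Behind this result lie the tree-packing
theorem of Tutte~\cite{Tut} and Nash-Williams~\cite{NW} and the fact
that, given two edge-disjoint spanning trees, one can use the second
to correct the degree parities in the first (see Jaeger~\cite{Jae}).
Kaiser and Vr\'{a}na~\cite{KV} carried this plan over to hypergraphs
and obtained the following theorem. Recall that a graph is
\emph{Hamilton-connected} if any two of its vertices are the ends of a
Hamilton path.

\begin{theorem}[Kaiser and Vr\'{a}na]\label{t:main}
  If a line graph is 5-connected and has minimum degree at least 6,
  then it is Hamilton-connected. In particular, it is hamiltonian.
\end{theorem}

Most of~\cite{KV} is devoted to a structural statement called the
Skeletal Lemma. Its proof associates a sequence of partitions with
each candidate solution, orders these sequences lexicographically (as
in Kaiser's proof~\cite{Kai} of the tree-packing theorem), and follows
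their behaviour under restriction, contraction and substitution.
Kaiser and Vr\'{a}na later gave a second proof~\cite{KV-skeletal} of
the lemma, in a somewhat stronger form which they applied
in~\cite{KV-nine}. It is again an extremal argument based on sequences
of partitions.

The purpose of this paper is to prove Theorem~\ref{t:main} without
this machinery. We replace the Skeletal Lemma by a weaker statement,
Lemma~\ref{l:skeleton}, in which the structure of the complement of a
forest is recorded by a single inequality. The weaker statement can be
proved by removing one hyperedge, or one vertex of a hyperedge, and
putting it back. The vertex set stays fixed throughout, and no
sequences of partitions, induced or contracted hypergraphs, or
substitutions enter the induction. Apart from Euler's theorem on
trails, our proof of Theorem~\ref{t:main} uses no outside result.

The framework is that of~\cite{KV}. We take from there the passage to
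a hypergraph, the notions of quasigraph, narrow partition and tight
complement, the degree count in Section~\ref{sec:count}, and the
switch which corrects parities in Section~\ref{sec:parity}. What is
new is Lemma~\ref{l:skeleton} with its proof, and the order on
quasigraphs that makes the induction work. We also shorten the
reduction to hypergraphs, in such a way that Hamilton-connectedness
needs no separate treatment.

The paper has the following structure. Section~\ref{sec:prelim} fixes
notation. In Section~\ref{sec:quasi}, we define quasigraphs and state
the hypergraph result that we need (Theorem~\ref{t:quasitree}).
Section~\ref{sec:skeleton} contains the key lemma, from which
Theorem~\ref{t:quasitree} is derived in Section~\ref{sec:count}.
Section~\ref{sec:parity} deals with parities, and
Section~\ref{sec:line} completes the proof of Theorem~\ref{t:main} and
recalls its extension to claw-free graphs. We finish with a few
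remarks in Section~\ref{sec:conclusion}. The symbol $\triangle$ closes
the proof of a claim inside a longer proof.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and loopless, and parallel edges are permitted. The
line graph $L(G)$ is the simple graph on $E(G)$ in which two edges are
adjacent if they share an end.

A \emph{hypergraph} $H$ has a finite nonempty vertex set, always
denoted by $V$, and a finite family of \emph{hyperedges}. In this
paper, a hyperedge is a subset of $V$ of size 1, 2 or 3. Repeated
hyperedges are allowed and are regarded as distinct. Deleting a
hyperedge $e$, while keeping all the vertices, yields the hypergraph
$H-e$. For $X\sub V$, we let $d_H(X)$ be the number of hyperedges that
meet both $X$ and $V-X$.

All partitions are partitions of $V$. The number of classes of a
partition $\PP$ is $\size\PP$, and $\PP$ is \emph{trivial} if
$\size\PP=1$. We write $\PP\leq\QQ$ if $\PP$ refines $\QQ$, that is,
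if each class of $\PP$ lies within a class of $\QQ$. For $S\sub V$,
let $S/\PP$ be the set of classes of $\PP$ that meet $S$. The set $S$
\emph{crosses} $\PP$ if $\size{S/\PP}\geq2$. Note that the empty set
crosses no partition.

\section{Quasigraphs}
\label{sec:quasi}

A \emph{quasigraph} $\pi$ in $H$ selects from each hyperedge $e$ a
subset $\pi(e)\sub e$ of size 0 or 2. The selected pairs are the edges
of a graph $\pi^*$ with vertex set $V$. We call $\pi$ a
\emph{quasiforest} or a \emph{quasitree} if $\pi^*$ is a forest or a
tree, respectively. The partition of $V$ into the vertex sets of the
components of $\pi^*$ is denoted by $\CC(\pi)$.

A partition $\PP$ is \emph{$\pi$-narrow} if every hyperedge $e$ of $H$
satisfies the condition
\begin{equation*}
  \text{if $e$ crosses $\PP$, then $\pi(e)$ crosses $\PP$.}
\end{equation*}
(The hypergraph is considered to be a part of the data of $\pi$.) The
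trivial partition is $\pi$-narrow. A set crosses the coarsest common
refinement of two partitions exactly when it crosses one of them, so
this refinement is $\pi$-narrow whenever both partitions are. Hence
there is a $\pi$-narrow partition $\AAA(\pi)$ which refines all the
others. We say that $\pi$ has \emph{tight complement} if $\AAA(\pi)$
is trivial.

It may help to keep in mind the case where $H$ is a graph. Then
$\AAA(\pi)$ is the partition into the components formed by the edges
not selected by $\pi$, and a quasitree with tight complement is a
spanning tree whose removal leaves $H$ connected.

The following is \cite[Theorem~5]{KV}, with the additional freedom to
delete two hyperedges. It will be proved in Section~\ref{sec:count}.

\begin{theorem}\label{t:quasitree}
  Let $H$ be a hypergraph such that for each nonempty proper subset
  $X$ of $V$,
  \begin{enumerate}[\quad(i)]
  \item $d_H(X)\geq4$, and
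  \item $d_H(X)\geq5$ if a hyperedge of size 3 meets both $X$ and
    $V-X$.
  \end{enumerate}
  If $H_0$ arises from $H$ by deleting at most two hyperedges, then
  $H_0$ has a quasitree with tight complement.
\end{theorem}

Let $\pi$ and $\sigma$ be quasigraphs in the same hypergraph. We say
that $\sigma$ \emph{dominates} $\pi$, and write $\sigma\succeq\pi$, if
\begin{equation*}
  \CC(\pi)\leq\CC(\sigma)
  \quad\text{and}\quad
  \text{every $\sigma$-narrow partition is $\pi$-narrow.}
\end{equation*}
This relation is reflexive and transitive, and $\sigma\succeq\pi$
implies $\AAA(\pi)\leq\AAA(\sigma)$. A related order in~\cite{KV}
compares only the finest narrow partitions. We compare all of them
because domination then survives the addition of a hyperedge, as we
now check.

Let $e$ be a hyperedge of $H$. The restriction of a quasigraph
$\sigma$ in $H$ to $H-e$ is denoted by $\sigma-e$. In the opposite
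direction, if $\tau$ is a quasigraph in $H-e$ and $s\sub e$ has size 0
or 2, then $\tau_s$ is the quasigraph in $H$ that extends $\tau$ by
the value $s$ at $e$.

\begin{observation}\label{obs:extend}
  For quasigraphs $\tau,\rho$ in $H-e$ and a set $s\sub e$ of size 0
  or 2:
  \begin{enumerate}[\quad(i)]
  \item $\AAA(\tau)\leq\AAA(\tau_s)$;
  \item if $\tau\succeq\rho$, then $\tau_s\succeq\rho_s$;
  \item if $s$ does not cross $\CC(\tau)$, then
    $\tau_\emptyset\succeq\tau_s$;
  \item if $s$ does not cross $\AAA(\tau)$, then
    $\tau_s\succeq\tau_\emptyset$.
  \end{enumerate}
\end{observation}
\begin{proof}
  A partition is $\tau_s$-narrow if and only if it is $\tau$-narrow
  and is either crossed by $s$ or not crossed by $e$. This gives (i).
  It also gives (ii), since adding the same edge to $\rho^*$ and
  $\tau^*$ preserves the relation $\CC(\rho)\leq\CC(\tau)$. In (iii),
  we have $\CC(\tau_s)=\CC(\tau_\emptyset)$, and a
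  $\tau_\emptyset$-narrow partition is $\tau_s$-narrow because $e$
  does not cross it. In (iv), clearly
  $\CC(\tau_\emptyset)\leq\CC(\tau_s)$. A $\tau_s$-narrow partition is
  refined by $\AAA(\tau)$, so $s$ does not cross it. Hence neither
  does $e$, and the partition is $\tau_\emptyset$-narrow.
\end{proof}

\section{Skeletons}
\label{sec:skeleton}

For a quasiforest $\sigma$ in $H$ and a partition $\PP$, put
\begin{equation*}
  \ell(\sigma,\PP)=\sum_{e}\bigl(\size{e/\PP}-1\bigr),
\end{equation*}
where the sum is over all hyperedges $e$ such that $\sigma(e)$ does
not cross $\PP$. We call $\PP$ a \emph{skeleton} of $\sigma$ if
\begin{enumerate}[\quad(S1)]
\item each class of $\PP$ induces a tree in $\sigma^*$, and
\item $\ell(\sigma,\PP)\leq\size\PP-\size{\AAA(\sigma)}$.
\end{enumerate}
When $H$ is a graph, (S1) and (S2) bound the numbers of selected and
unselected edges crossing $\PP$, respectively. Unless both kinds of
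edges form connected spanning subgraphs, the total is less than
$2(\size\PP-1)$, which is the familiar obstruction to two disjoint
spanning trees.

\begin{lemma}\label{l:skeleton}
  In any hypergraph, every quasiforest is dominated by a quasiforest
  that has a skeleton.
\end{lemma}
\begin{proof}
  Let a quasiforest $\pi$ in $H$ be a counterexample, with the sum of
  the sizes of the hyperedges of $H$ as small as possible. Any
  quasiforest dominating $\pi$ is a counterexample too. As there are
  finitely many quasiforests in $H$, we may therefore assume that
  $\pi$ dominates each quasiforest that dominates it. Writing
  $\CC=\CC(\pi)$ and $\AAA=\AAA(\pi)$, we then have:
  \begin{equation}\label{eq:max}
    \begin{gathered}
      \text{if $\sigma\succeq\pi$ is a quasiforest, then
        $\CC(\sigma)=\CC$, $\AAA(\sigma)=\AAA$,}\\
      \text{and $\sigma$ has no skeleton.}
    \end{gathered}
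  \end{equation}

  We first examine the effect of deleting a hyperedge.

  \begin{claim}\label{cl:delete}
    Let $\sigma\succeq\pi$ be a quasiforest and $e$ a hyperedge. Then
    there is a quasiforest $\tau\succeq\sigma-e$ in $H-e$ such that
    $\tau$ has a skeleton and $\tau_\emptyset\succeq\pi$.
  \end{claim}
  \begin{claimproof}
    The minimality of $H$ provides a quasiforest
    $\tau\succeq\sigma-e$ with a skeleton $\PP$. Let $s=\sigma(e)$. By
    Observation~\ref{obs:extend}(ii), $\tau_s\succeq\sigma\succeq\pi$.

    Suppose that $s$ crosses $\CC(\tau)$. Then $\tau_s$ is a
    quasiforest, and $s$ crosses $\PP$ because $\PP\leq\CC(\tau)$ by
    (S1). Thus (S1) holds for $\tau_s$, and
    $\ell(\tau_s,\PP)=\ell(\tau,\PP)$. Since
    $\size{\AAA(\tau_s)}\leq\size{\AAA(\tau)}$ by
    Observation~\ref{obs:extend}(i), $\PP$ is a skeleton of $\tau_s$,
    contrary to~\eqref{eq:max}. So $s$ does not cross $\CC(\tau)$, and
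    Observation~\ref{obs:extend}(iii) gives
    $\tau_\emptyset\succeq\tau_s\succeq\pi$.
  \end{claimproof}

  \begin{claim}\label{cl:cross}
    No hyperedge crosses $\AAA$, but some hyperedge crosses $\CC$.
  \end{claim}
  \begin{claimproof}
    Given a hyperedge $e$, apply Claim~\ref{cl:delete} to $\pi$ and
    $e$. By~\eqref{eq:max}, $\AAA$ is $\tau_\emptyset$-narrow. As
    $\tau_\emptyset(e)$ is empty, $e$ does not cross $\AAA$.

    In particular, no edge of $\pi^*$ crosses $\AAA$, so
    $\CC\leq\AAA$. If no hyperedge crossed $\CC$, we would have
    $\ell(\pi,\CC)=0\leq\size\CC-\size\AAA$, and $\CC$ would be a
    skeleton of $\pi$.
  \end{claimproof}

  Fix a hyperedge $e$ crossing $\CC$. Since $\size e\leq3$, some class
  of $\CC$ contains exactly one vertex of $e$. Call this vertex $z$
  and set $e'=e-\{z\}$. The set $\pi(e)$ does not cross $\CC$, so
  $\pi(e)\sub e'$. We next shrink $e$ to $e'$.

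  \begin{claim}\label{cl:shrink}
    There is a quasiforest $\sigma\succeq\pi$ such that every
    $(\sigma-e)$-narrow partition crossed by $e$ is also crossed by
    $e'$.
  \end{claim}
  \begin{claimproof}
    Let $H'$ be $H$ with $e$ replaced by $e'$. A quasigraph $\rho$ in
    $H'$ determines a quasigraph $\hat\rho$ in $H$, with
    $\hat\rho(e)=\rho(e')$ and the other values unchanged. Since
    $\rho(e')\sub e'\sub e$, a partition is $\hat\rho$-narrow if and
    only if it is $\rho$-narrow and is either crossed by $e'$ or not
    crossed by $e$. The last condition does not depend on $\rho$.
    Consequently, the map $\rho\mapsto\hat\rho$ preserves domination,
    and $\AAA(\rho)\leq\AAA(\hat\rho)$.

    As $\pi(e)\sub e'$, the quasiforest $\pi$ comes from a quasiforest
    in $H'$. By the minimality of $H$, the latter is dominated by a
    quasiforest $\rho$ in $H'$ with a skeleton $\PP$. Put
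    $\sigma=\hat\rho$. Then $\sigma\succeq\pi$, and hence
    $\AAA(\rho)\leq\AAA(\sigma)=\AAA$. Condition (S1) holds for
    $\sigma$ and $\PP$, and
    \begin{equation*}
      \ell(\sigma,\PP)\leq\ell(\rho,\PP)+1
      \leq\size\PP-\size{\AAA(\rho)}+1.
    \end{equation*}
    If $\AAA(\rho)$ had more classes than $\AAA$, then $\PP$ would be
    a skeleton of $\sigma$. Therefore $\AAA(\rho)=\AAA$.

    Now let $\QQ$ be a $(\sigma-e)$-narrow partition not crossed by
    $e'$. Then $\QQ$ is $\rho$-narrow, so $\AAA\leq\QQ$. By
    Claim~\ref{cl:cross}, $e$ does not cross $\QQ$.
  \end{claimproof}

  Take $\sigma$ from Claim~\ref{cl:shrink}, and apply
  Claim~\ref{cl:delete} to $\sigma$ and $e$. Let $\tau$ be the
  resulting quasiforest in $H-e$, let $\PP$ be a skeleton of $\tau$,
  and put $\BB=\AAA(\tau)$. Since $\tau_\emptyset\succeq\pi$, we have
  $\CC(\tau)=\CC$ and $\BB\leq\AAA(\tau_\emptyset)=\AAA$.

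  Assume first that the vertices of $e$ lie in distinct classes of
  $\BB$. By Claim~\ref{cl:cross}, they all lie in one class of $\AAA$,
  so $\size\AAA\leq\size\BB-(\size e-1)$. It follows that
  \begin{equation*}
    \ell(\tau_\emptyset,\PP)\leq\ell(\tau,\PP)+\size e-1
    \leq\size\PP-\size\BB+\size e-1\leq\size\PP-\size\AAA.
  \end{equation*}
  Thus $\PP$ is a skeleton of $\tau_\emptyset$, contrary
  to~\eqref{eq:max}.

  Hence some pair $s\sub e$ lies within a class of $\BB$. We may
  choose $s$ so that $z\in s$. Indeed, if $z\notin s$, then $s=e'$.
  The partition $\BB$ is $(\sigma-e)$-narrow because
  $\tau\succeq\sigma-e$, so by Claim~\ref{cl:shrink} the whole of $e$
  lies within a class of $\BB$, and any pair containing $z$ will do.

  By the choice of $z$, the pair $s$ crosses $\CC=\CC(\tau)$.
  Therefore $\tau_s$ is a quasiforest with $\CC(\tau_s)\neq\CC$. But
  $\tau_s\succeq\tau_\emptyset\succeq\pi$ by
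  Observation~\ref{obs:extend}(iv). This
  contradicts~\eqref{eq:max}.
\end{proof}

\section{Proof of Theorem~\ref{t:quasitree}}
\label{sec:count}

We count the hyperedges that cross a skeleton.

\begin{proof}[Proof of Theorem~\ref{t:quasitree}]
  Lemma~\ref{l:skeleton}, applied to the quasiforest in $H_0$ that
  selects no pairs, yields a quasiforest $\sigma$ in $H_0$ with a
  skeleton $\PP$. Write $p=\size\PP$, $k=\size{\CC(\sigma)}$ and
  $a=\size{\AAA(\sigma)}$. Our task is to show that $k=a=1$. For $p=1$
  this is immediate from (S1) and (S2), so let $p\geq2$.

  Let $q$ be the number of classes $X\in\PP$ with $d_H(X)\geq5$. By
  assumption (i),
  \begin{equation}\label{eq:lower}
    4p+q\leq\sum_{X\in\PP}d_H(X)=\sum_e\size{e/\PP},
  \end{equation}
  where the last sum is over the hyperedges $e$ of $H$ that cross
  $\PP$. These are of three kinds.
  \begin{itemize}
  \item Hyperedges $e$ of $H_0$ such that $\sigma(e)$ crosses $\PP$.
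    By (S1), contracting the classes of $\PP$ in $\sigma^*$ produces a
    forest $F$ with $p$ vertices and $k$ components, whose edges
    correspond to these hyperedges. If $t$ of them have size 3, their
    total contribution is at most $2(p-k)+t$.
  \item The other hyperedges of $H_0$ that cross $\PP$. Each satisfies
    $\size{e/\PP}\leq2(\size{e/\PP}-1)$, so by (S2) they contribute at
    most $2(p-a)$.
  \item Deleted hyperedges. Denote their contribution by $r$; clearly
    $r\leq6$.
  \end{itemize}
  Substituting in~\eqref{eq:lower}, we get
  \begin{equation}\label{eq:count}
    2(k+a)\leq t-q+r.
  \end{equation}

  If $q=0$, then by assumption (ii) no hyperedge of size 3 crosses
  $\PP$, so $t=0$ and $r\leq4$. If $q>0$, consider the $t$ edges of
  $F$ that come from hyperedges of size 3. By (ii), their ends are
  among the $q$ classes with $d_H(X)\geq5$. As $F$ is a forest,
  $t\leq q-1$. In both cases, \eqref{eq:count} gives $2(k+a)\leq5$,
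  whence $k=a=1$.
\end{proof}

\section{Prescribing parities}
\label{sec:parity}

A tight complement can play the role of a second spanning tree: it
allows us to correct the parities of degrees without losing
connectedness.

\begin{lemma}\label{l:parity}
  Suppose that a hypergraph has a quasitree $\pi$ with tight
  complement, and let $T\sub V$ have even size. Then the hypergraph
  has a quasigraph $\rho$ such that $\rho^*$ is connected and $T$ is
  its set of vertices of odd degree.
\end{lemma}
\begin{proof}
  Let $\QQ_0$ be the partition into singletons. As long as $\QQ_{i-1}$
  is nontrivial, it is not $\pi$-narrow, so we can pick a hyperedge
  $e_i$ which crosses $\QQ_{i-1}$ while $\pi(e_i)$ does not. Merge the
  classes that meet $e_i$ to obtain $\QQ_i$. The process stops at a
  trivial partition $\QQ_m$, and the hyperedges $e_1,\dots,e_m$ are
  distinct.

  Call a set $X\sub V$ \emph{balanced} for a quasigraph $\rho$ if the
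  sum of the degrees in $\rho^*$ of its vertices has the same parity
  as $\size{X\cap T}$. For $i=m,m-1,\dots,0$, we construct a
  quasigraph $\rho_i$ such that $\rho_i^*$ is connected, $\rho_i$
  agrees with $\pi$ on $e_1,\dots,e_i$, and all classes of $\QQ_i$ are
  balanced for $\rho_i$. Then $\rho=\rho_0$ is as required. Since
  $\size T$ is even, we can start with $\rho_m=\pi$.

  Suppose that $\rho_i$ is given, with $i\geq1$. Only the two or three
  classes of $\QQ_{i-1}$ that meet $e_i$ can be unbalanced for
  $\rho_i$, and their union is balanced. If none of them is
  unbalanced, let $\rho_{i-1}=\rho_i$. Otherwise exactly two are, say
  $X$ and $Y$, and we obtain $\rho_{i-1}$ by changing the value at
  $e_i$ as follows.

  If $\pi(e_i)=\emptyset$, select a pair in $e_i$ with one vertex in
  $X$ and the other in $Y$. If not, then $\pi(e_i)$ lies within a
  class of $\QQ_{i-1}$, and we may write $e_i=\{x,x',y\}$ with
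  $\pi(e_i)=\{x,x'\}\sub X$ and $y\in Y$. After the edge $xx'$ is
  removed from $\rho_i^*$, the vertex $y$ is still joined by a path to
  $x$ or to $x'$, say to $x$. Select $\{x',y\}$ in place of
  $\{x,x'\}$. In either case, the graph remains connected and the
  degree parity changes at precisely two vertices, one in $X$ and one
  in $Y$. All classes of $\QQ_{i-1}$ are now balanced.
\end{proof}

\section{Hamilton paths in line graphs and claw-free graphs}
\label{sec:line}

It remains to translate the problem into the language of hypergraphs.
The final step, from a trail in $G$ to a Hamilton path in $L(G)$, is
the classical argument of Harary and Nash-Williams~\cite{HNW}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $L(G)$ be 5-connected with minimum degree at least 6, where $G$
  has no isolated vertices. Let $V$ be the set of vertices of degree
  at least 4 in $G$, and let $W=V(G)-V$. An edge $uv$ of $G$ has at
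  most $d_G(u)+d_G(v)-2$ neighbours in $L(G)$, so
  $d_G(u)+d_G(v)\geq8$. Hence every edge has an end in $V$, and every
  neighbour of a vertex of $W$ has degree at least 5.

  Define a hypergraph $H$ on $V$ as follows. Each edge of $G$ with
  both ends in $V$ is a hyperedge, and for each $w\in W$, the set of
  neighbours of $w$ is a hyperedge $e_w$. A hyperedge of the first
  kind \emph{owns} the corresponding edge of $G$, and $e_w$ owns the
  edges incident with $w$. Thus each edge of $G$ has exactly one
  owner.

  \begin{claim}\label{cl:cuts}
    $H$ satisfies conditions (i) and (ii) of
    Theorem~\ref{t:quasitree}.
  \end{claim}
  \begin{claimproof}
    Let $X$ be a nonempty proper subset of $V$ with $d_H(X)\leq4$.
    Extend the two sides $X$ and $V-X$ to a bipartition of $V(G)$ by
    placing each $w\in W$ on a side to which it sends at least half of
    its edges. Then $w$ has a neighbour on its own side. Since
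    $d_G(w)\leq3$, it sends exactly one edge to the other side if
    $e_w$ meets both $X$ and $V-X$, and none otherwise. So exactly
    $d_H(X)$ edges of $G$ run between the two sides.

    If both sides spanned an edge, these at most four edges would form
    a vertex cut of $L(G)$. By symmetry, we may thus assume that the
    side containing $X$ spans no edge. It then contains no vertex of
    $W$, and $d_H(X)=\sum_{v\in X}d_G(v)$. Therefore $d_H(X)=4$ and
    $X$ consists of one vertex of degree 4. This vertex has no
    neighbour in $W$, so it belongs to no hyperedge of size 3.
  \end{claimproof}

  Let $f$ and $g$ be distinct edges of $G$, and choose an end $u\in V$
  of $f$ and an end $v\in V$ of $g$. Let $H_0$ be obtained from $H$ by
  deleting the owners of $f$ and $g$. Set $T=\{u,v\}$ if $u\neq v$,
  and $T=\emptyset$ otherwise. By Claim~\ref{cl:cuts},
  Theorem~\ref{t:quasitree} and Lemma~\ref{l:parity}, there is a
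  quasigraph $\rho$ in $H_0$ such that $\rho^*$ is connected and its
  set of vertices of odd degree is $T$.

  By Euler's theorem, $\rho^*$ has a trail from $u$ to $v$ passing
  through all of $V$ (a trail with no edges if $\size V=1$). Each of
  its edges $xy=\rho(e)$ corresponds to a path of length 1 or 2 from
  $x$ to $y$ in $G$ whose edges are owned by $e$. These paths are
  edge-disjoint and avoid $f$ and $g$. Together, they form a trail
  \begin{equation*}
    u=v_0,\ f_1,\ v_1,\ \dots,\ f_n,\ v_n=v
  \end{equation*}
  in $G-f-g$ which visits every vertex of $V$.

  Put $f_0=f$ and $f_{n+1}=g$, so that $f_i$ and $f_{i+1}$ are both
  incident with $v_i$ for $0\leq i\leq n$. Any edge of $G$ missing
  from the list $f_0,\dots,f_{n+1}$ has an end in $V$, and so is
  incident with some $v_i$. Choose one such $i$ and insert the edge
  between $f_i$ and $f_{i+1}$. When all the missing edges have been
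  inserted, the list is a Hamilton path from $f$ to $g$ in $L(G)$.

  We have shown that $L(G)$ is Hamilton-connected. Taking $f$ and $g$
  adjacent, we obtain a Hamilton cycle.
\end{proof}

As observed in~\cite{KV}, the result passes to claw-free graphs
through a closure theorem of Ryj\'{a}\v{c}ek and
Vr\'{a}na~\cite[Theorem~9]{RV}. We need the following part of it.

\begin{theorem}[Ryj\'{a}\v{c}ek and Vr\'{a}na]\label{t:closure}
  Every connected claw-free graph $\Gamma$ is a spanning subgraph of a
  graph $\Gamma'$ such that $\Gamma'$ is the line graph of a
  multigraph, and $\Gamma$ is Hamilton-connected if and only if
  $\Gamma'$ is.
\end{theorem}

\begin{corollary}[Kaiser and Vr\'{a}na]
  If a simple claw-free graph is 5-connected and has minimum degree at
  least 6, then it is Hamilton-connected, and hence hamiltonian.
\end{corollary}
\begin{proof}
  Adding edges lowers neither the connectivity nor the minimum degree,
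  so Theorem~\ref{t:main} applies to the graph $\Gamma'$ of
  Theorem~\ref{t:closure}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The Skeletal Lemma says more than Lemma~\ref{l:skeleton}: each class
of its partition carries a quasitree with tight complement of its own,
and the complement of the quasigraph becomes acyclic when the classes
are contracted. We have not reproved these properties. Giving them up
is what frees the induction from having to work inside the classes,
and they are not needed for Theorem~\ref{t:main}.

Lemmas~\ref{l:skeleton} and~\ref{l:parity} make no assumption on
edge-connectivity or degrees. The minimum degree of the line graph
matters chiefly through condition (ii) of Theorem~\ref{t:quasitree},
which lets the classes with $d_H(X)\geq5$ pay for the term $t$
in~\eqref{eq:count}. Our argument offers no substitute for this step,
and so it does not settle the case of all 5-connected line graphs.

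\end{document}
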